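\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A Direct Proof of the Classification of Prime Ideals of Leavitt Path
Algebras over Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary graph $E$ and a field $K$, Rangaswamy listed the prime ideals
of the Leavitt path algebra $L_{K}(E)$ by means of generators. We derive this
classification directly from the defining relations. The proof rests on a short
reduction argument which is valid in every homomorphic image of $L_{K}(E)$,
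graded or not. It uses no quotient graph, no uniqueness theorem and no earlier
result on the ideals of Leavitt path algebras.
\end{abstract}

\section{Introduction}

Leavitt path algebras go back to \cite{AA} and \cite{AMP}. Their prime ideals
were determined for row-finite graphs by Aranda Pino, Pardo and Siles Molina
\cite{APS}, following the work of Hong and Szyma\'{n}ski \cite{HS} on graph
$C^{\ast}$-algebras. The general case is due to Rangaswamy
(\cite{R1}, Theorem 3.12; Theorem 3.10 in the arXiv version), who showed that
the prime ideals fall into three explicit families. The purpose of this note is
to give a short and self-contained proof of that result (Theorem \ref{main}),
for any field and with no restriction on the graph.

The proof in \cite{R1} draws on four outside results. These are Tomforde's
description of the graded ideals and of the corresponding factor algebras by
quotient graphs \cite{T}, the criterion of \cite{ABR} for $L_{K}(E)$ to be a
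prime ring, the theorem of \cite{ABCR} on generators of ideals, and the fact
that a graded prime ideal of a $\mathbb{Z}$-graded ring is prime. Later work on
the subject also builds on substantial theory. Larki \cite{La} treats graded
prime ideals over commutative rings through quotient graphs. The whole lattice
of ideals is described in (\cite{AAS}, Theorem 2.8.10), and over commutative
rings by Rigby and van den Hove \cite{RV}, who use groupoids and deduce
necessary conditions for primeness.

We use none of these results. A quotient graph serves to turn $L_{K}(E)/I$ into
a Leavitt path algebra, to which known theorems apply. Our point is that the one
computation which is needed can be made in $L_{K}(E)/I$ itself, for any ideal
$I$, and that this costs no more than making it in $L_{K}(E)$. It shows that a
non-zero ideal of $L_{K}(E)/I$ contains a non-zero vertex, a non-zero element
$u^{H}$, or a non-zero polynomial in a cycle which has become invertible
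(Lemmas \ref{extend} and \ref{reduction}). Because $I$ need not be graded, this
single fact gives both the necessity and the sufficiency, for all three
families.

The computation is adapted from the Reduction Theorem of Aranda Pino,
Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'{a}lez and Siles Molina (\cite{AMMS};
see also \cite{AAS}, Theorem 2.2.11). The devices of removing ghost edges by
right multiplication, and of conjugating by a high power of a closed path, come
from its proof. The closest earlier work known to us is the version of that
theorem for relative Cohn path algebras by Gil Canto and Gon\c{c}alves
(\cite{GG}, Proposition 3.3), which has three analogous alternatives. As a
statement, Lemma \ref{reduction} is also close to the description of generators
of ideals in (\cite{R2}, Theorem 4), which is deduced there from \cite{T} and
\cite{ABCR}. Passing to the corner at the base of a cycle is an idea of
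\cite{R1}. What we add is the direct proof of the reduction in an arbitrary
factor algebra, and the resulting derivation of the classification.

The proof is complete at the end of Section 3. Section 4 is a supplement, which
checks that every ideal on the list does occur.

\section{Preliminaries}

Throughout, $K$ is a field and $E=(E^{0},E^{1},r,s)$ is a directed graph of any
size. A vertex is \textit{regular} if the set of edges it emits is finite and
non-empty, and is an \textit{infinite emitter} if this set is infinite. The
length of a path $\mu$ is written $|\mu|$, and vertices count as paths of length
$0$. A \textit{closed path based at} $v$ is a path of positive length from $v$
to $v$. It is a \textit{cycle} if its edges have distinct sources. A cycle $c$
is a \textit{cycle without K} if every cycle based at a vertex of $c$ is a
rotation of $c$.

We write $u\geq v$ when some path runs from $u$ to $v$, and we put
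$M(v)=\{w\in E^{0}:w\geq v\}$. A set $M\subset E^{0}$ satisfies the
\textit{MT-3 condition} if it is non-empty and for all $w,w'\in M$ there is
$t\in M$ with $w\geq t$ and $w'\geq t$. Every $M(v)$ satisfies this condition.

The \textit{Leavitt path algebra} $L=L_{K}(E)$ is the $K$-algebra with
generators $v\in E^{0}$ and $e,e^{\ast}$ for $e\in E^{1}$, subject to the
following relations:

(1) the vertices are pairwise orthogonal idempotents;

(2) $s(e)e=e=er(e)$ and $r(e)e^{\ast}=e^{\ast}=e^{\ast}s(e)$;

(3) $e^{\ast}e=r(e)$, and $e^{\ast}e'=0$ for distinct edges $e,e'$;

(4) $v=\sum_{s(e)=v}ee^{\ast}$ whenever $v$ is regular.

\noindent Put $v^{\ast}=v$ and
$(e_{1}\cdots e_{n})^{\ast}=e_{n}^{\ast}\cdots e_{1}^{\ast}$. For paths
$\alpha,\beta$ the relations give
\[
\alpha^{\ast}\beta=
\begin{cases}
\gamma & \text{if }\beta=\alpha\gamma\text{ for a path }\gamma,\\
\gamma^{\ast} & \text{if }\alpha=\beta\gamma\text{ for a path }\gamma,\\
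0 & \text{otherwise.}
\end{cases}
\]
We use this rule without comment. It shows that the monomials
$\alpha\beta^{\ast}$ with $r(\alpha)=r(\beta)$ span $L$. In particular, each
$a\in L$ is the sum of the elements $aw$ with $w\in E^{0}$, almost all of which
are zero. The relations are homogeneous, so $L$ is $\mathbb{Z}$-graded with
$\alpha\beta^{\ast}$ in degree $|\alpha|-|\beta|$. For a cycle $c$ based at $v$
and $g=\sum k_{n}x^{n}\in K[x,x^{-1}]$, we put $g(c)=\sum k_{n}c^{n}$, where
$c^{0}=v$ and $c^{-n}=(c^{\ast})^{n}$ for $n>0$.

Ideals are two-sided, and $\langle X\rangle$ is the ideal generated by $X$. A
ring $A$ is \textit{prime} if $A\neq0$ and any two non-zero ideals have a
non-zero product. Equivalently, $A\neq0$ and $aAb\neq0$ for all non-zero
$a,b\in A$. An ideal $P$ of $L$ is \textit{prime} if $L/P$ is a prime ring.

A set $H\subset E^{0}$ is \textit{hereditary} if $s(e)\in H$ implies
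$r(e)\in H$. It is \textit{saturated} if it contains each regular vertex all of
whose edges end in $H$. By (3) and (4), $I\cap E^{0}$ has both properties for
every ideal $I$. For such a set $H$, the set $B_{H}$ of \textit{breaking
vertices} consists of the infinite emitters which emit at least one, but only
finitely many, edges into $E^{0}\setminus H$. For $u\in B_{H}$ we put
\[
u^{H}=u-\sum_{s(e)=u,\ r(e)\notin H}ee^{\ast}.
\]
This is an idempotent of degree $0$ in $uLu$.

\section{Prime ideals of $L_{K}(E)$}

We begin with a remark about graphs.

\begin{lemma}
\label{graph}A cycle $c$ based at $v$ is a cycle without K if and only if each
vertex of $c$ emits exactly one edge into $M(v)$.
\end{lemma}

\begin{proof}
Suppose an edge $e$ not on $c$ runs from a vertex of $c$ into $M(v)$. Then $e$,
followed by a shortest path from $r(e)$ to $s(e)$, is a cycle which is not a
rotation of $c$. Conversely, a cycle based at a vertex of $c$ stays in $M(v)$.
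If there is no such edge $e$, it must follow $c$ edge by edge.
\end{proof}

In the next three lemmas $I$ is an \emph{arbitrary} ideal of $L$, and
\[
A=L/I,\qquad H=I\cap E^{0},\qquad M=E^{0}\setminus H.
\]
An element of $L$ and its image in $A$ are denoted by the same letter, and all
equations are read in $A$. Since $\mu=\mu r(\mu)$ and $r(\mu)=\mu^{\ast}\mu$, a
path $\mu$ is non-zero in $A$ exactly when $r(\mu)\in M$. All of its vertices
then lie in $M$, and we call it a \textit{path in }$M$. Thus $A$ is spanned by
the monomials $\alpha\beta^{\ast}$ in which $\alpha,\beta$ are paths in $M$ with
the same range. Three further facts are immediate from the relations.

(F1) If an ideal of $A$ contains a vertex $w$, and $\mu$ is a path from $w$ to
$t$, then it contains $t=\mu^{\ast}w\mu$.

(F2) If $u\in B_{H}$ and $|\alpha|>0$, then $u^{H}\alpha=0=\alpha^{\ast}u^{H}$.

(F3) Suppose the set $X$ of all edges from $w$ into $M$ is finite and non-empty.
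Then either $w$ is regular and $w-\sum_{e\in X}ee^{\ast}=0$, or $w\in B_{H}$ and
$w-\sum_{e\in X}ee^{\ast}=w^{H}$.

\begin{definition}
A cycle $c$ based at a vertex $v\in M$ is \textbf{invertible} in $A$ if
$cc^{\ast}=v$ in $A$. An ideal of $A$ is \textbf{thin} if it contains no vertex
of $M$ and no non-zero element $u^{H}$ with $u\in B_{H}$.
\end{definition}

\begin{lemma}
\label{cycle}Let $c$ be a cycle based at $v$ which is invertible in $A$.

(a) Every path $\mu$ in $M$ with source $v$ is an initial segment of a power of
$c$, and $\mu\mu^{\ast}=v$.

(b) The cycle $c$ is without K. If $M$ satisfies the MT-3 condition, then
$M=M(v)$.

(c) If $u\in B_{H}$ and $v\geq u$, then $u^{H}=0$.

(d) The map $g\mapsto g(c)$ is a homomorphism of $K[x,x^{-1}]$ onto $vAv$.
\end{lemma}

\begin{proof}
(a) Take $n\geq|\mu|$. Since $0\neq\mu=c^{n}(c^{\ast})^{n}\mu$, we have
$(c^{\ast})^{n}\mu\neq0$, so $\mu$ is an initial segment of $c^{n}$. Hence
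$\mu\mu^{\ast}=\mu\mu^{\ast}c^{n}(c^{\ast})^{n}=c^{n}(c^{\ast})^{n}=v$.

(b) As $H$ is hereditary, $M(v)\subset M$. By (a), each vertex of $c$ emits only
one edge into $M$, and Lemma \ref{graph} applies. Under the MT-3 condition, each
$w\in M$ satisfies $w\geq t$ for some $t\in M$ with $v\geq t$. By (a), $t$ lies
on $c$, so $w\geq v$.

(c) Let $\mu$ be a path from $v$ to $u$ and $e$ an edge from $u$ into $M$. By
(a), $\mu ee^{\ast}\mu^{\ast}=v$, whence $ee^{\ast}=\mu^{\ast}v\mu=u$. So
$u^{H}=u^{H}ee^{\ast}=0$ by (F2).

(d) The map is a homomorphism because $c^{\ast}c=cc^{\ast}=v$. If $a\in vAv$ and
$n$ is large, then $ac^{n}$ is a linear combination of paths from $v$ to $v$.
These are powers of $c$ by (a), so $a=(ac^{n})c^{-n}$ lies in the image.
\end{proof}

The following two lemmas make up the reduction.

\begin{lemma}
\label{extend}Let $N$ be a thin ideal of $A$ and $0\neq a\in N$. For every
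$n\geq1$ there is a path $\mu$ of length $n$ with $a\mu\neq0$.
\end{lemma}

\begin{proof}
By induction it is enough to treat $n=1$. Suppose that $ae=0$ for every edge
$e$. Multiplying by a suitable vertex, we may assume that $a=aw$ with $w\in M$.
Write $a=\sum k_{i}\alpha_{i}\beta_{i}^{\ast}$, where $0\neq k_{i}\in K$, the
$(\alpha_{i},\beta_{i})$ are distinct pairs of paths in $M$,
$r(\alpha_{i})=r(\beta_{i})$ and $s(\beta_{i})=w$. Let $X$ be the finite set of
edges with source $w$ that occur in these paths, and consider the idempotent
\[
q=w-\sum_{e\in X}ee^{\ast}.
\]
Then $aq=a$, and $qe=0=e^{\ast}q$ for $e\in X$. So $\beta_{i}^{\ast}q=0$
whenever $|\beta_{i}|>0$, and
\[
0\neq a=aq=\sum_{i\,:\,\beta_{i}=w}k_{i}\alpha_{i}q.
\]
In particular $q\neq0$. The paths $\alpha_{i}$ in the last sum are distinct and
end at $w$. For two different ones, $\alpha_{j}^{\ast}\alpha_{i}$ is $0$,
$\gamma$ or $\gamma^{\ast}$, where $\gamma$ is a path beginning with an edge of
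$X$. Thus $q\alpha_{j}^{\ast}\alpha_{i}q=0$. Fixing one index $j$ in the sum, we
get $q\alpha_{j}^{\ast}a=k_{j}q$, and so $q\in N$.

As $w\notin N$, the set $X$ is non-empty. It contains every edge $e$ from $w$
into $M$, for otherwise $r(e)=e^{\ast}qe\in N$. Since $q\neq0$, (F3) now gives
$w\in B_{H}$ and $q=w^{H}$. This is impossible, because $N$ is thin.
\end{proof}

\begin{lemma}
\label{reduction}If $N$ is a non-zero thin ideal of $A$, then
$N\cap wAw\neq0$ for the base $w$ of some cycle which is invertible in $A$.
\end{lemma}

\begin{proof}
Take $0\neq a=\sum k_{i}\alpha_{i}\beta_{i}^{\ast}\in N$. By Lemma \ref{extend},
$a\mu\neq0$ for some path $\mu$ longer than every $\beta_{i}$. Then $a\mu$ is a
linear combination of paths ending at $w=r(\mu)\in M$. Among the non-zero
elements of $N$ which are linear combinations of paths ending at $w$, choose
one, $y$, with the fewest terms. Let $\alpha$ be a shortest path occurring in
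$y$, and scale $y$ so that $\alpha$ has coefficient $1$. Then
\[
b=\alpha^{\ast}y=w+\sum_{j}l_{j}\gamma_{j}\in N\cap wAw,
\]
where $l_{j}\in K$ and the $\gamma_{j}$ are closed paths based at $w$. The
element $y-\alpha b\in N$ is the sum of those terms of $y$ which do not begin
with $\alpha$. By minimality it is zero, and so $b\neq0$.

Since $w\notin N$, at least one $\gamma_{j}$ is present. Let $c$ be a shortest
closed path based at $w$. It is a cycle, and it remains to show that
$p=w-cc^{\ast}$ is zero. Take $m\geq|\gamma_{j}|$ for all $j$. If
$(c^{\ast})^{m}\gamma_{j}\neq0$, then $\gamma_{j}$ is an initial segment of
$c^{m}$ ending at $w$, and hence a positive power of $c$. Therefore
$(c^{\ast})^{m}bc^{m}$ is $w$ plus a linear combination of positive powers of
$c$. As $pc=0$, we obtain
\[
p=p\,(c^{\ast})^{m}bc^{m}\in N.
\]
If $p\neq0$, Lemma \ref{extend} gives a path $\nu$ with $|\nu|=|c|$ and
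$p\nu\neq0$. Then $\nu$ is a path in $M$ with source $w$, and $\nu\neq c$. So
$c^{\ast}\nu=0$ and $r(\nu)=\nu^{\ast}p\nu\in N$, although $N$ is thin. Hence
$p=0$.
\end{proof}

The classification now follows.

\begin{theorem}
\label{main}(Rangaswamy \cite{R1}) Let $K$ be a field, $E$ an arbitrary graph
and $P$ an ideal of $L_{K}(E)$. Put $H=P\cap E^{0}$ and $M=E^{0}\setminus H$.
The ideal $P$ is prime precisely when one of the following holds:

(i) $M$ satisfies the MT-3 condition and
$P=\langle H,\{t^{H}:t\in B_{H}\}\rangle$;

(ii) $M=M(u)$ for a vertex $u\in B_{H}$, and
$P=\langle H,\{t^{H}:t\in B_{H}\setminus\{u\}\}\rangle$;

(iii) $M=M(v)$ for the base $v$ of a cycle $c$ without K, and
$P=\langle H,\{t^{H}:t\in B_{H}\},f(c)\rangle$ for an irreducible
$f\in K[x,x^{-1}]$.
\end{theorem}

\begin{proof}
We work in $A=L/P$.

\textit{Sufficiency.} Each of the three conditions implies that $M$ satisfies
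the MT-3 condition, so $A\neq0$. Under (iii), the given cycle $c$ is invertible
in $A$. Indeed, by Lemma \ref{graph} each edge $e$ of $c$ is the only edge from
$s(e)$ into $M$, so $ee^{\ast}=s(e)$ by (F3), and therefore $cc^{\ast}=v$. We
show that any two non-zero ideals of $A$ have a non-zero product.

Case 1: $u^{H}\neq0$ for some $u\in B_{H}$. Then (ii) holds for this $u$. Since
$M=M(u)$, Lemma \ref{cycle}(c) shows that no cycle is invertible. By Lemma
\ref{reduction}, every non-zero ideal contains $u^{H}$ or a vertex of $M$. In
the latter event it contains $u$ by (F1). So every non-zero ideal contains the
non-zero idempotent $u^{H}$.

Case 2: every $t^{H}$ is zero and no cycle is invertible. By Lemma
\ref{reduction}, every non-zero ideal contains a vertex of $M$. By the MT-3
condition and (F1), any two of them have a vertex of $M$ in common.

Case 3: every $t^{H}$ is zero and some cycle $c$, based at $v$, is invertible.
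Under (iii) we take $c$ to be the given cycle. By Lemma \ref{cycle}(b),
$M=M(v)$. We claim that $N\cap vAv\neq0$ for every non-zero ideal $N$. If $N$
contains a vertex of $M$, then $v\in N$ by (F1). Otherwise $N$ is thin, and
Lemma \ref{reduction} gives $0\neq b\in N\cap wAw$, where $w$ is the base of an
invertible cycle. Let $\mu$ be a path from $w$ to $v$. Then $\mu\mu^{\ast}=w$ by
Lemma \ref{cycle}(a), so $\mu^{\ast}b\mu$ is a non-zero element of $N\cap vAv$.

It now suffices to see that $vAv$ is a domain, and for this we use Lemma
\ref{cycle}(d). Under (i) or (ii), $P$ has homogeneous generators and so $A$ is
graded. The units $c^{n}$ $(n\in\mathbb{Z})$ of $vAv$ have distinct degrees,
whence $vAv\cong K[x,x^{-1}]$. Under (iii), $vAv$ is a non-zero image of the
field $K[x,x^{-1}]/\langle f\rangle$, and so is a field. This proves the
sufficiency. Together with the claim, it also shows:
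\begin{equation}
\text{under (iii), every ideal properly containing }P\text{ contains }v.
\tag{$\ast$}
\end{equation}

\textit{Necessity.} Let $A$ be prime. Then $M$ is non-empty. For $w,w'\in M$ we
have $wAw'\neq0$, so there are paths in $M$ from $w$ and from $w'$ with a common
range. This is the MT-3 condition.

Let $S=\{t\in B_{H}:t^{H}\in P\}$, and suppose that $u\in B_{H}\setminus S$. For
each $w\in M$, some monomial satisfies $u^{H}\alpha\beta^{\ast}w\neq0$. By (F2),
$\alpha=u$, so $\beta$ runs from $w$ to $u$. Hence $M=M(u)$. If $t\in B_{H}$ and
$t\neq u$, then (F2) also gives $u^{H}At^{H}=0$, so $t\in S$. Consequently,
\begin{equation}
\text{either }S=B_{H},\quad\text{or }S=B_{H}\setminus\{u\}
\text{ with }u\in B_{H}\text{ and }M=M(u). \tag{$\ast\ast$}
\end{equation}

Put $I=\langle H,\{t^{H}:t\in S\}\rangle\subset P$. If $I=P$, then (i) or (ii)
holds. Otherwise, since $I\cap E^{0}=H$, the ideal $P/I$ of $L/I$ is non-zero
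and thin. Lemmas \ref{reduction} and \ref{cycle}(d), applied to $L/I$, give a
cycle $c$ based at some $v\in M$ and a non-zero $g\in K[x,x^{-1}]$ such that
$cc^{\ast}-v\in I$ and $g(c)\in P$. Thus $c$ is invertible in $A$ as well. By
Lemma \ref{cycle}(b), $c$ is a cycle without K and $M=M(v)$. Lemma
\ref{cycle}(c) excludes the second alternative in $(\ast\ast)$, so $S=B_{H}$.

The ring $vAv$ is prime, because $a(vAv)b=aAb$ for $a,b\in vAv$. So the kernel
of the surjection $K[x,x^{-1}]\rightarrow vAv$ is a prime ideal. It contains
$g\neq0$, and is therefore generated by an irreducible $f$. The ideal
$P'=\langle I,f(c)\rangle$ lies between $I$ and $P$. Hence $P'\cap E^{0}=H$ and
$P'$ satisfies (iii). As $v\notin P$, applying $(\ast)$ to $P'$ gives $P=P'$.
\end{proof}

\section{Existence of the prime ideals}

In Theorem \ref{main} the equality $P\cap E^{0}=H$ is a hypothesis, and so the
proof required no representation of $L$. One may also start from $H$ and define
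$P$ by the listed generators. We check that no further vertices then fall into
$P$. The module used for this is a direct sum of path modules of the kind
introduced by Chen \cite{Ch} and extended in \cite{AR}.

\begin{proposition}
\label{exist}Let $H$ be a hereditary saturated subset of $E^{0}$, let
$M=E^{0}\setminus H$ and $S\subset B_{H}$, and put
$I=\langle H,\{t^{H}:t\in S\}\rangle$.

(a) We have $I\cap E^{0}=H$, and $u^{H}\notin I$ for $u\in B_{H}\setminus S$.

(b) If $S=B_{H}$ and $c,v,f$ are as in Theorem \ref{main}(iii), then
$\langle I,f(c)\rangle\cap E^{0}=H$.
\end{proposition}

\begin{proof}
Let $T$ be the set of vertices of $M$ which are neither regular nor in $S$. Let
$Y$ consist of the finite paths ending in $T$ and the infinite paths
$e_{1}e_{2}\cdots$ all of whose vertices lie in $M$. Each vertex of
$M\setminus T$ emits an edge into $M$, so the sources of the members of $Y$ are
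exactly the vertices of $M$.

Take a field $F\supset K$ and non-zero scalars $\lambda_{e}\in F$ for
$e\in E^{1}$. On the $F$-vector space $V$ with basis $Y$, define
\[
s(y)\cdot y=y,\qquad e\cdot y=\lambda_{e}\,ey\quad(r(e)=s(y)),\qquad
e^{\ast}\cdot ey=\lambda_{e}^{-1}y,
\]
with all other products of a generator and a basis element equal to zero.
Relations (1)--(3) hold, edges ending in $H$ act as zero, and $ee^{\ast}$
projects onto the span of the members of $Y$ which begin with $e$. So if $w$ is
regular or lies in $B_{H}$, then $w-\sum_{s(e)=w,\,r(e)\in M}ee^{\ast}$ acts as
zero exactly when $w\notin T$. In particular (4) holds, and $V$ is an
$L$-module. Its annihilator contains $I$, but it contains no vertex of $M$ and
no $u^{H}$ with $u\in B_{H}\setminus S$. This proves (a).

For (b), take $F=K[x,x^{-1}]/\langle f\rangle$. Let $\lambda_{e}$ be the class
of $x$ for the first edge of $c$, and $1$ for all other edges. By Lemma
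\ref{graph}, each vertex of $c$ emits exactly one edge into $M$. It is thus
regular or in $S$, and so is not in $T$. Hence $ccc\cdots$ is the only member of
$Y$ with source $v$. On it, $c$ acts as $x$ and $c^{\ast}$ as $x^{-1}$.
Therefore $f(c)$ also annihilates $V$.
\end{proof}

\begin{corollary}
For every hereditary saturated set $H$, each ideal described in (i), (ii) or
(iii) of Theorem \ref{main} is prime and meets $E^{0}$ in $H$. The ideals of
types (i) and (ii) are graded, those of type (iii) are not, and no ideal is of
two types.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{exist} and Theorem \ref{main}.
Ideals of types (i) and (ii) have homogeneous generators, and they are
distinguished by Proposition \ref{exist}(a). A graded ideal containing $f(c)$
contains some $c^{n}$ with $n\in\mathbb{Z}$, and hence contains $v$. So an ideal
of type (iii) is not graded.
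\end{proof}

\textbf{Remark:} Take $H$ empty, so that $B_{H}$ is empty too. Proposition
\ref{exist}(a) and Theorem \ref{main}, applied to the zero ideal, show that
$L_{K}(E)$ is a prime ring exactly when $E^{0}$ satisfies the MT-3 condition.
This criterion of \cite{APS} and \cite{ABR} is an ingredient of the proof in
\cite{R1}; here it is a consequence.

\end{document}
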